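# A short proof of the formula for the leading constant in Malle's conjecture over $\mathbb F_q(t)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Santens's formula for the leading constant in Malle's conjecture over $\mathbb F_q(t)$, including its versions for étale group schemes, local conditions at infinity and multi-heights. Like the original proof, it starts from the stable homology of Hurwitz spaces computed by Landesman–Levy. We count the Frobenius fixed components by taking a trace in a basis indexed by central extensions. We also correct the period of the leading constant.

## 1. Introduction

Let $G$ be a non-trivial finite group. Malle's conjecture [Ma] predicts how the number of $G$-extensions of a global field grows with the discriminant. Over $\mathbb F_q(t)$ these extensions are points of Hurwitz spaces, and for large $q$ they can be counted by the topological method of Ellenberg–Venkatesh–Westerland [EVW1, EVW2]. This method led to the upper bound of Ellenberg–Tran–Westerland [ETW] and then, in the work of Landesman–Levy [LL1, LL2], to the correct order of magnitude.

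Santens [Sa] determined the leading constant and found that it matches the prediction of Loughran–Santens [LS] for number fields. His is the only proof we know for general $G$. The purpose of this paper is to give a shorter and more elementary route from the topology to the constant.

We begin with the simplest case. Let $q$ be coprime to $|G|$. Write $\mathcal C_G^*$ for the finite étale $\mathbb F_q$-scheme of non-trivial conjugacy classes in $G(-1)=\operatorname{Hom}(\hat{\mathbb Z}(1),G)$. Let $b$ be the number of its Frobenius orbits and $\kappa$ the greatest common divisor of their lengths. Let $N(G,q^d)$ count, up to isomorphism, the geometrically connected $G$-covers of $\mathbb P^1_{\mathbb F_q}$ with $d$ geometric branch points.

**Theorem 1.1.** *Let $q$ be sufficiently large in terms of $|G|$ and let $m$ be a positive multiple of $\kappa|G|$. Then*
$$\lim_{d\to\infty}\frac1m\sum_{j=d+1}^{d+m}\frac{N(G,q^j)}{j^{b-1}q^j}=\frac{|Z(G)|\,|\operatorname{Br}_{\rm un}BG|}{|\operatorname{Hom}(G,\mathbb F_q^\times)|\,(b-1)!}\,\tau(G),$$
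*where $\operatorname{Br}_{\rm un}BG$ is the unramified Brauer group of $BG$ over $\mathbb F_q$ and*
$$\tau(G)=(1-q^{-1})^{-b}\prod_{P\in\mathbb P^1}(1-q^{-\deg P})^b\bigl(1+|\mathcal C_G^*(\mathbb F_q(P))|\,q^{-\deg P}\bigr).$$

### 1.1. Finer results

From now on $G$ is any non-trivial finite étale group scheme over $\mathbb F_q$ of order coprime to $q$. Put $K=\mathbb F_q(t)$ and $\widehat G=\operatorname{Hom}(G,\mathbb G_m)$. By duality $|\widehat G(\mathbb F_q)|=|G^{\rm ab}(-1)(\mathbb F_q)|$. For $\alpha\in H^1(\mathbb F_q,\mathbb Q/\mathbb Z)$ put $e(\alpha)=\exp(2\pi i\,\alpha(\mathrm{Frob}_q))$.

A class $\beta\in\operatorname{Br}BG$ has two kinds of local invariants. Both are described in elementary terms in §3.2.

- For $\omega$ in the set $BG[K_P]$ of $G$-torsors over the completion $K_P$, put $\langle\beta,\omega\rangle=\exp(2\pi i\operatorname{inv}_P\beta(\omega))$.
- For $c\in\mathcal C_G^*(\mathbb F_{q^k})$ there is a residue $\partial_c(\beta)$ [LS, Def. 5.25]. It is *algebraic* if it comes from $H^1(\mathbb F_{q^k},\mathbb Q/\mathbb Z)$. In that case put $\varepsilon_k(\beta,c)=e(\operatorname{cor}_{\mathbb F_{q^k}/\mathbb F_q}\partial_c(\beta))$. Otherwise put $\varepsilon_k(\beta,c)=0$.

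Let $f:\mathcal C_G^*\to\mathbb Z_{>0}$ be Frobenius invariant, with minimum $\nu$, and put $a=1/\nu$. Let $\mathcal C_f$ be the set of classes attaining the minimum and $G_f$ the subgroup they generate. Now $b$ denotes the number of Frobenius orbits in $\mathcal C_f$, and $\kappa$ the greatest common divisor of their lengths. Let $\operatorname{Br}_{\mathcal C_f,\nu\alpha}$ be the set of $\beta$ whose residue at each $c\in\mathcal C_f$ is algebraic and equals the restriction of $\nu\alpha$ to the field of definition of $c$.

Fix a subset $\Omega\subseteq BG[K_\infty]$ and a function $f_\infty:\Omega\to\mathbb Z_{\ge0}$. For a $G$-cover, write $\omega$ for its localisation at $\infty$ and $n_c$ for the number of geometric points of $\mathbb A^1$ with ramification type $c$. Let $N_f(d,\Omega)$ count the isomorphism classes of geometrically connected $G$-covers with $\omega\in\Omega$ and
$$f_\infty(\omega)+\sum_c f(c)n_c=d .$$

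Let $\mu$ be the Möbius function of the subgroup schemes $L$ with $G_f\subseteq L\subseteq G$. Thus $\sum_{L\supseteq L_0}\mu(L)$ is $1$ for $L_0=G$ and $0$ otherwise. Define the local factors
$$\tau_\infty(\beta;X)=\sum_{\omega\in\Omega}\frac{\langle\beta,\omega\rangle}{|\operatorname{Aut}\omega|}X^{f_\infty(\omega)},\qquad \tau_P(\beta,L;X)=1+\sum_{\substack{c\in\mathcal C_G^*(\mathbb F_q(P))\\ c\subset L(-1)}}\varepsilon_{\deg P}(\beta,c)X^{f(c)\deg P}.$$

**Theorem 1.2.** *Suppose that $\mathcal C_f$ generates $G/Z(G)$ and that $q$ is sufficiently large in terms of $|G|$. Then*
$$N_f(d,\Omega)=c(d)\,d^{b-1}q^{ad}+O(d^{b-2}q^{ad}),$$
*where*
$$c(d)=\frac{a^b\,|Z(G)(\mathbb F_q)|}{|\widehat G(\mathbb F_q)|\,(b-1)!}\sum_{G_f\subseteq L\subseteq G}\mu(L)\sum_{\alpha\in H^1(\mathbb F_q,\mathbb Q/\mathbb Z)}e(d\alpha)\sum_{\beta\in\operatorname{Br}_{\mathcal C_f,\nu\alpha}}\hat\tau_{L,\alpha}(\beta).$$
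*Here, with $X_\alpha=e(-\alpha)q^{-a}$,*
$$\hat\tau_{L,\alpha}(\beta)=\tau_\infty(\beta;X_\alpha)\prod_{P\in\mathbb A^1}(1-q^{-\deg P})^b\,\tau_P(\beta,L;X_\alpha),$$
*and the product converges when ordered by degree. The set $\operatorname{Br}_{\mathcal C_f,\nu\alpha}$ is empty unless $\nu\kappa|G|\alpha=0$. In particular $c(d)$ has period dividing $\nu\kappa|G|$.*

This contains the asymptotic formulas of [Sa, Thms. 1.2, 4.17, 4.25]. If $\mathcal C_f$ generates $G$, only the term $L=G$ occurs. The multi-height form [Sa, Thm. 4.10] is Theorem 4.3 below.

**Remark 1.3.** The period is stated in [Sa] as $\nu|G|^2$, and the average in Theorem 1.1 is taken there with $m=|G|^2$. Both follow from our statements when $\kappa$ divides $|G|$, but they are false in general.

Take $G=\mathbb Z/3\mathbb Z$ and $q\equiv2\pmod 3$, as in [LL1, Ex. 1.1.4]. Frobenius exchanges the two non-trivial classes, so $N(G,q^d)=0$ for odd $d$. Along even $d$, the ratio $N(G,q^d)/q^d$ has a positive limit. The period is therefore $2$, and averages of nine consecutive terms do not converge.

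We have also corrected two misprints: $\mathcal C_G$ for $\mathcal C_G^*$ in [Sa, Thm. 1.1], and $Z(G(\mathbb F_q))$ for $Z(G)(\mathbb F_q)$ in [Sa, Thm. 4.10].

### 1.2. Structure of the argument

By Landesman–Levy, each Frobenius fixed component of a Hurwitz space has about as many points as a configuration space. The main task is to count these components. We keep this outline from [Sa], and the formula we obtain for their number is Santens's. The proof differs in three places.

1. **Components.** They must be classified when only some classes occur many times. In [Sa, §3.2] this is done by finding generators for the kernel of a map between two universal central extensions. We trade each of the remaining classes for one central variable (Proposition 3.1).
2. **The Frobenius action.** In [Sa, §2, §3.1] this requires twisted Hurwitz stacks and a lifting invariant over a general base. We work over a single rational branch divisor, since its fibre meets every component.
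3. **Fixed components.** In [Sa, §3.3] their existence is controlled by an obstruction class, a duality theorem, and a cocycle comparison with the Brauer group and its residues. We instead take the trace of Frobenius on functions on the set of components. In a basis indexed by central extensions its matrix is monomial, and the non-zero diagonal entries are products of local invariants (Proposition 3.3).

The sum over heights is then a partial fraction computation.

No result of [Sa] is used. We quote the theorem of Landesman–Levy (Theorem 2.2), on which [Sa] also rests, together with standard facts about Hurwitz schemes and étale cohomology. From [LS] we need only the translation of the Brauer-theoretic terms in the statements into central extensions.

### 1.3. Notation and conventions

Let $p$ be the characteristic and $\mu_\infty=\bar{\mathbb F}_q^\times$. Reduction at a fixed prime of $\bar{\mathbb Q}\subset\mathbb C$ above $p$ identifies $\mu_\infty$ with the complex roots of unity of order prime to $p$. Put $\zeta_m=e^{2\pi i/m}$. Each tame inertia group has a *distinguished generator*, which multiplies $m$-th roots of a uniformiser by $\zeta_m$.

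We regard $G$ as the finite group $G(\bar{\mathbb F}_q)$ with its Frobenius automorphism $\sigma$. Evaluation at $(\zeta_m)_m$ identifies $G(-1)$ with $G$, and the Frobenius of $G(-1)$ becomes the bijection
$$\Phi(g)=\sigma(g)^{1/q}.$$

The letter $o$ denotes a $\Phi$-orbit of non-trivial conjugacy classes. For a tuple $n=(n_c)$ of non-negative integers indexed by the non-trivial classes, put $|n|=\sum n_c$ and $f(n)=\sum f(c)n_c$. If $n$ is $\Phi$-invariant, $n_o$ is its value on $o$. Implied constants may depend on $q,G,f,f_\infty$, but never on $n$ or $d$.

## 2. Geometry

### 2.1. $G$-covers

A $G$-torsor over a field containing $\mathbb F_q$ is given by a continuous homomorphism from the absolute Galois group to $G\rtimes\operatorname{Gal}(\bar{\mathbb F}_q/\mathbb F_q)$, compatible with the projections and taken up to conjugation by $G$.

Let $P$ be a place of degree $k$, and fix a geometric point above it. The tame Galois group of $K_P$ is generated by the distinguished generator of inertia and a Frobenius lift, which conjugates it to its $q^k$-th power. Write their images as $g$ and $h\sigma^k$. Then $BG[K_P]$ is the set of $G$-orbits of *local pairs*
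$$(g,h)\in G\times G,\qquad h\Phi^k(g)h^{-1}=g. \tag{2.1}$$
The ramification type is the class of $g$. Giving each torsor $\omega$ mass $1/|\operatorname{Aut}\omega|$ is the same as giving each pair mass $1/|G|$.

Let $K'$ be the maximal Galois extension of $\bar{\mathbb F}_q(t)$ of degree prime to $p$, and let $\Pi$ be its Galois group. Embed $K'$ in $\bigcup_{p\nmid m}\bar{\mathbb F}_q((t^{-1/m}))$. This gives a distinguished inertia generator $x_\infty\in\Pi$ and a Frobenius lift $\phi$ acting on coefficients. We have
$$\operatorname{Gal}(K'/K)=\Pi\rtimes\overline{\langle\phi\rangle},\qquad \phi x_\infty\phi^{-1}=x_\infty^q .$$
For $h\in G$ and $\psi:\Pi\to G$ define
$$(F_h\psi)(x)=h\,\sigma\bigl(\psi(\phi^{-1}x\phi)\bigr)\,h^{-1}.$$
Then $\psi$ extends to $\operatorname{Gal}(K'/K)$ by $\phi\mapsto h\sigma$ exactly when $F_h\psi=\psi$.

### 2.2. Hurwitz schemes

We use the following standard facts about the Hurwitz schemes of connected covers pointed at infinity, for the abstract group $G$. See [LL1, §2] for the schemes, [SGA1, Exp. XIII] for specialisation of fundamental groups, and [EVW1, §7] or [LL1, Rem. 8.4.3] for specialisation of cohomology.

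**(H1)** There is a finite étale cover of the space of $r$ distinct unordered points in $\mathbb A^1$, defined over $\mathbb Z[1/|G|]$ and acted on by $\operatorname{Aut}(G)$, with the following description. Its $\bar{\mathbb F}_q$-points are the surjections $\psi:\Pi\to G$ ramified at exactly $r$ points of $\mathbb A^1$. Frobenius sends $\psi$ to $x\mapsto\psi(\phi^{-1}x\phi)$.

**(H2)** Over $\bar{\mathbb F}_q$ the ramification types and $\psi(x_\infty)$ are locally constant. The locus $\operatorname{Hur}_n$ with $n_c$ points of type $c$ is finite étale over the space $\operatorname{Conf}_n$ of configurations with $n_c$ points of colour $c$. We write $\operatorname{Hur}_{n,\gamma}$ for the part where $\psi(x_\infty)=\gamma$.

**(H3)** The components of $\operatorname{Hur}_n$ over $\bar{\mathbb F}_q$ correspond to those over $\mathbb C$ and have the same Betti numbers. The same holds for $\operatorname{Conf}_n$. For a set $D$ of $r$ points of $\mathbb A^1$, let $\Pi_D$ be the quotient of $\Pi$ unramified outside $D\cup\{\infty\}$. It is free, as a profinite group of order prime to $p$, on distinguished inertia generators $x_1,\dots,x_r$ at the points of $D$, with $x_1\cdots x_rx_\infty=1$. These can be chosen so that two points $\psi$ above $D$ lie on the same component exactly when their tuples $(\psi(x_i))_i$ lie in the same braid group orbit.

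If $D$ is defined over $\mathbb F_q$, then $\phi$ acts on $\Pi_D$. Since $\phi(\zeta_m)=\zeta_m^q$,
$$\phi^{-1}x_i\phi\ \text{ is conjugate to }\ x_j^{1/q}, \tag{2.2}$$
where Frobenius carries the $j$-th point to the $i$-th. This is Fried's branch cycle argument [Fr]. Applied to an arbitrary branch locus, it shows that $F_h$ moves the branch points by Frobenius and changes their colours by $\Phi$.

Let $n$ be $\Phi$-invariant. This action on coloured points defines an $\mathbb F_q$-structure on $\operatorname{Conf}_n$. A rational point consists of finitely many closed points $P\in\mathbb A^1$ with colours $c_P\in\mathcal C_G^*(\mathbb F_q(P))$, having multiplicities $n$. It is determined by one monic polynomial of degree $n_o$ over $\mathbb F_{q^{|o|}}$ for each $o$. Hence
$$\#\operatorname{Conf}_n(\mathbb F_q)\le q^{|n|}. \tag{2.3}$$

If $(\gamma,h)$ is a local pair at $\infty$, then $F_h$ preserves $\operatorname{Hur}_{n,\gamma}$. It is Frobenius composed with an $\mathbb F_q$-automorphism of finite order of the scheme in (H1). It is therefore the Frobenius of an $\mathbb F_q$-form of $\operatorname{Hur}_{n,\gamma}$, and the map from this form to $\operatorname{Conf}_n$ is defined over $\mathbb F_q$. Such forms already appear in [EVW2, §10].

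Let $N(n,\Omega)$ count the geometrically connected $G$-covers with multiplicities $n$ whose localisation at $\infty$ lies in $\Omega$.

**Lemma 2.1.** *Choose a pair $(\gamma,h)$ representing each $\omega\in\Omega$. Then*
$$N(n,\Omega)=|Z(G)(\mathbb F_q)|\sum_{\omega\in\Omega}\frac{\#\operatorname{Hur}_{n,\gamma}^{F_h}}{|\operatorname{Aut}\omega|}.$$

*Proof.* These covers are the $G$-orbits of pairs $(\psi,h)$ such that $\psi\in\operatorname{Hur}_n$, $F_h\psi=\psi$, and $(\psi(x_\infty),h)$ represents an element of $\Omega$. Since $\psi$ is surjective, every stabiliser equals $Z(G)^\sigma$. Each $\omega$ is represented by $|G|/|\operatorname{Aut}\omega|$ local pairs. Now count orbits. ∎

### 2.3. Stable homology

**Theorem 2.2** (Landesman–Levy). *There are positive integers $I,J$, depending only on $|G|$, such that the following hold over $\mathbb C$ whenever the support of $n$ generates $G$.*

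1. *If $n_c>Ii+J$, appending any $g\in c$ to a tuple induces an isomorphism $H_i(\operatorname{Hur}_n,\mathbb Z)\to H_i(\operatorname{Hur}_{n+1_c},\mathbb Z)$.*
2. *Let $\mathcal S$ be a set of classes generating $G/Z(G)$. If $n_c>Ii+J$ for all $c\in\mathcal S$, then $H_i(Y,\mathbb Q)\cong H_i(\operatorname{Conf}_n,\mathbb Q)$ for every component $Y$ of $\operatorname{Hur}_n$.*

Part (1) is [LL1, Thm. 1.4.1], for the rack formed by the classes in the support of $n$.

Part (2) is [LL2, Thm. 1.4.6], applied once for each class of $\mathcal S$. That theorem says that, for $n_c>Ii+J$, replacing a rack by its set of orbits under the component $c$ does not change the rational $H_i$ of any component of the Hurwitz space. After dividing by all of $\mathcal S$ we are left with the set of conjugacy classes with trivial action, whose Hurwitz space is $\operatorname{Conf}_n$.

## 3. Components of Hurwitz schemes

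Throughout this section the support $\mathcal C$ of $n$ generates $G$, a subset $\mathcal S\subseteq\mathcal C$ generates $G/Z(G)$, and $n_c>J$ for all $c\in\mathcal S$. Let $C$ and $S$ be the unions of the classes in $\mathcal C$ and $\mathcal S$.

### 3.1. Stable components

Under concatenation, the braid orbits of tuples in $C$ form the monoid
$$\mathcal M=\bigl\langle\,[g],\ g\in C\ \bigm|\ [g][g']=[gg'g^{-1}][g]\,\bigr\rangle .$$
Let $U$ be the group with the same presentation [EVW2, Wo]. Both have a product map $\pi$ to $G$ and a multiplicity map $\deg$ to $\mathbb Z^{\mathcal C}$. The relations give
$$x\,[g]=[\pi(x)g\pi(x)^{-1}]\,x. \tag{3.1}$$
In particular, $x$ is central whenever $\pi(x)\in Z(G)$.

**Proposition 3.1.** *The natural map $\pi_0(\operatorname{Hur}_n)\to\{u\in U:\deg u=n\}$ is bijective.*

For $\mathcal S=\mathcal C$ this is the theorem of Conway–Parker and Fried–Völklein [FV], in the form given in [EVW2, Wo]. The localisation in the first step below comes from those sources. The general statement is due to Santens.

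*Proof.* The element $v=\prod_{g\in S}[g]^{|G|}$ is central. Put $\mathcal M'=\mathcal M[v^{-1}]$, in which (3.1) still holds. Its degree $n$ part is $\mathcal M'_n=\varinjlim_j\mathcal M_{n+j\deg v}$.

A tuple which contains $S$ and meets every class of $\mathcal C$ generates $G$, because $S$ generates the inner automorphisms. So the limit can be taken over generating tuples. On these the transition maps are bijective, by Theorem 2.2(1) with $i=0$. Thus $\pi_0(\operatorname{Hur}_n)=\mathcal M'_n$.

The $[g]$ with $g\in S$ generate a group $V$ of units of $\mathcal M'$, and $V$ surjects onto $G/Z(G)$. For $c\in\mathcal C\setminus\mathcal S$ choose $g_c\in c$ and $u_c\in V$ with $\pi(u_c)\equiv g_c$ modulo $Z(G)$. Then $s_c=u_c^{-1}[g_c]$ is central. Conjugating by $V$, we find for every $g\in c$ an element $w_g\in V$ with
$$[g]=w_g\,s_c. \tag{3.2}$$
For $c\in\mathcal S$, take $s_c=1$ and $w_g=[g]$.

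Substituting (3.2) writes any word of degree $n$, in $\mathcal M'$ or in $U$, as
$$w\prod_c s_c^{n_c}, \tag{3.3}$$
where $w\in V$ is the same word in the $w_g$. This proves surjectivity.

Put $s=\prod_cs_c$ and $R=\{w\in V:ws=s\}$. This subgroup is normal because $s$ is central. Let $g\in C$ and $g'\in c$. Since $\pi(w_g)\equiv g$ modulo $Z(G)$, equation (3.1) gives $w_g[g']w_g^{-1}=[gg'g^{-1}]$. That is,
$$w_gw_{g'}w_g^{-1}\,s_c=w_{gg'g^{-1}}\,s_c .$$
Hence $[g]\mapsto w_g$ defines a homomorphism $U\to V/R$. It follows that the image of a word in $U$ determines its $w$ modulo $R$. As every $n_c\ge1$, this determines the element (3.3) of $\mathcal M'$. This proves injectivity. ∎

By (3.1) the kernel $A$ of $\pi:U\to G$ is central. It has finite index, so it is finitely generated. The presentation shows that $\deg$ is the abelianisation map of $U$. Put
$$A_0=A\cap\ker(\deg)=A\cap[U,U].$$
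The transfer $U\to A$ is the homomorphism $u\mapsto u^{|G|}$, and it kills $[U,U]$. So $A_0$ is finite, of order prime to $p$.

Proposition 3.1 identifies $\pi_0(\operatorname{Hur}_{n,\gamma})$ with
$$\mathcal X=\{u\in U:\deg u=n,\ \pi(u)=\gamma^{-1}\}.$$
Since $[U,U]$ surjects onto $[G,G]$, this set is a coset of $A_0$ if $\gamma\prod_cc^{n_c}=1$ in $G^{\rm ab}$, and is empty otherwise.

### 3.2. Central extensions

By an *extension* we mean a central extension of abstract groups $1\to\mu_\infty\to E\to G\to1$. The group $E$ is locally finite and has no $p$-torsion, and $G$ acts on it by conjugation. A class $c$ is *regular* for $E$ if distinct lifts of an element of $c$ are never conjugate.

By transport of structure there is an extension ${}^\sigma E$, with a group isomorphism $\theta:E\to{}^\sigma E$ inducing $\sigma$ on $G$ and the $q$-th power on $\mu_\infty$. Put $\Phi(x)=\theta(x)^{1/q}$. This bijection lifts $\Phi$ and satisfies
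$$\Phi(\lambda x)=\lambda\Phi(x),\qquad \Phi(gxg^{-1})=\sigma(g)\Phi(x)\sigma(g)^{-1}\qquad(\lambda\in\mu_\infty,\ g\in G).$$

The terms used in §1.1 have the following meaning [LS, Lemmas 6.6, 6.7, 6.9, 6.10, 7.3].

**(B1)** An element $\beta\in\operatorname{Br}BG$ is an isomorphism class of Galois equivariant extensions. These are the pairs $(E,\theta)$ as above with ${}^\sigma E=E$.

**(B2)** Let $c\in\mathcal C_G^*(\mathbb F_{q^k})$ and let $\tilde g\in E$ lift $g\in c$. The residue $\partial_c(\beta)$ is algebraic exactly when $c$ is regular for $E$. In that case $\Phi^k(\tilde g)$ is conjugate to $\varepsilon_k(\beta,c)\,\tilde g$.

**(B3)** If $\omega$ is represented by a local pair $(g,h)$ at a place of degree $k$, then $h\,\Phi^k(\tilde g)\,h^{-1}=\langle\beta,\omega\rangle\,\tilde g$.

The opposite sign convention for residues and invariants replaces $\beta$ by $-\beta$ and changes none of our sums.

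Suppose ${}^\sigma E\cong E$. The choices of $\theta$ form a torsor under the automorphism group $\operatorname{Hom}(G,\mu_\infty)$ of the extension. Two choices give isomorphic pairs exactly when they differ by an element in the image of $\sigma-1$. The kernel and cokernel of $\sigma-1$ have the same order, so
$$\text{exactly }|\widehat G(\mathbb F_q)|\text{ Brauer classes have underlying extension }E. \tag{3.4}$$
In particular $\operatorname{Br}BG$ is finite.

For an orbit $o$, put $\varepsilon_o(\beta)=\varepsilon_{|o|}(\beta,c)$ for any $c\in o$. By (B2), we have $\varepsilon_k(\beta,c)=\varepsilon_o(\beta)^{k/|o|}$ when $|o|$ divides $k$. So for any $\Phi$-invariant $n$ and any $(c_P)_P\in\operatorname{Conf}_n(\mathbb F_q)$,
$$\prod_P\varepsilon_{\deg P}(\beta,c_P)=\prod_o\varepsilon_o(\beta)^{n_o}=:\varepsilon(\beta)^n, \tag{3.5}$$
with the convention $0^0=1$.

A *marking* of $E$ is a conjugation equivariant section $\ell:C\to E$. One exists exactly when every class of $\mathcal C$ is regular, and any two differ by one scalar on each class. A marking respects the relations of $U$, so it extends to a homomorphism $\ell:U\to E$ over $G$. The restriction of $\ell$ to $A_0$ does not depend on the marking.

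The next lemma is a form of the universal property of $U$; compare [EVW2, §7].

**Lemma 3.2.** *The map $E\mapsto\ell|_{A_0}$ is a bijection from isomorphism classes of extensions admitting a marking to $\operatorname{Hom}(A_0,\mu_\infty)=\operatorname{Hom}(A_0,\mathbb C^\times)$.*

*Proof.* As $\mu_\infty$ is divisible, every character of $A_0$ extends to $A$. The pushout of $U$ along the extended character is marked by the images of the $[g]$. This gives surjectivity.

A marked extension $(E,\ell)$ is the pushout of $U$ along $\ell|_A$. If $\ell$ and $\ell'$ agree on $A_0$, their ratio on $A$ is a character of $\deg(A)\subseteq\mathbb Z^{\mathcal C}$. Extend it to $\mathbb Z^{\mathcal C}$ and use it to rescale $\ell$. Then $\ell|_A=\ell'|_A$, so the two extensions are isomorphic. ∎

### 3.3. The trace of Frobenius

**Proposition 3.3.** *Suppose also that $n$ is $\Phi$-invariant, and let $(\gamma,h)$ represent $\omega\in BG[K_\infty]$. The number of components of $\operatorname{Hur}_{n,\gamma}$ fixed by $F_h$ is*
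$$\frac1{|\widehat G(\mathbb F_q)|}\sum_{\beta\in\operatorname{Br}BG}\langle\beta,\omega\rangle\,\varepsilon(\beta)^n .$$

*Proof.* Suppose first that $\mathcal X$ is empty. Choose $\chi:G\to\mu_\infty$ which is non-trivial on $y=\gamma\prod_cc^{n_c}\in G^{\rm ab}$. The operation $(E,\theta)\mapsto(E,\theta\cdot\chi^q)$ permutes $\operatorname{Br}BG$ and replaces $\Phi$ by $\Phi\cdot\chi$. By (B2) and (B3), it multiplies each summand by $\chi(y)$. So the sum vanishes.

Now let $\mathcal X$ be non-empty. We compute the trace of $F_h^*$ on $\mathbb C^{\mathcal X}$, which is the number of fixed points.

*A basis.* For a marked extension $(E,\ell)$, let $E_\gamma$ be the $\mu_\infty$-torsor of lifts of $\gamma$, and define
$$z_\ell:\mathcal X\to E_\gamma,\qquad z_\ell(u)=\ell(u)^{-1}.$$
Composing $z_\ell$ with the $\mu_\infty$-equivariant maps $E_\gamma\to\mathbb C$ gives a line $\mathcal L_E\subseteq\mathbb C^{\mathcal X}$. Translation by $A_0$ acts on it through the inverse of $\ell|_{A_0}$. Since $\mathcal X$ is a coset of $A_0$, Lemma 3.2 gives
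$$\mathbb C^{\mathcal X}=\bigoplus_E\mathcal L_E ,$$
where $E$ runs over the isomorphism classes of extensions admitting a marking.

*The action on the basis.* The map $\ell'=\Phi\circ\ell\circ\Phi^{-1}$ is a marking of ${}^\sigma E$. We claim that
$$z_{\ell'}(F_hu)=h\,\Phi(z_\ell(u))\,h^{-1}. \tag{3.6}$$
This is a version of the Galois equivariance of the lifting invariant in [EVW2, §8] and [Wo].

Let $D$ be the set of roots of an irreducible polynomial of degree $|n|$ over $\mathbb F_q$. The component $u$ contains a point $\psi:\Pi_D\to G$ above $D$. As $\Pi_D$ is free, $\psi$ has a unique lift $\tilde\psi:\Pi_D\to E$ with all $\tilde\psi(x_i)\in\ell(C)$. The relation $x_1\cdots x_{|n|}x_\infty=1$ gives $\tilde\psi(x_\infty)=z_\ell(u)$.

The homomorphism
$$x\mapsto h\,\theta\bigl(\tilde\psi(\phi^{-1}x\phi)\bigr)\,h^{-1}$$
lifts $F_h\psi$ to ${}^\sigma E$. By (2.2) it sends every $x_i$ into $\Phi(\ell(C))=\ell'(C)$. It is therefore the lift attached to $\ell'$, and evaluating it at $x_\infty$ proves (3.6).

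By (3.6), $F_h^*$ maps $\mathcal L_{{}^\sigma E}$ to $\mathcal L_E$. So only extensions with ${}^\sigma E\cong E$ contribute to the trace.

*The diagonal entries.* For such an $E$, choose any Brauer class $\beta=(E,\theta)$. Now $\ell$ and $\ell'$ both mark $E$, so $\ell'=\lambda_c\ell$ on each class $c$, for scalars $\lambda_c$. Iterating $\Phi\circ\ell=\ell'\circ\Phi$ around an orbit and using (B2) gives $\prod_{c\in o}\lambda_c=\varepsilon_o(\beta)$. Thus $z_\ell=\varepsilon(\beta)^nz_{\ell'}$. By (3.6) and (B3),
$$z_\ell(F_hu)=\varepsilon(\beta)^n\,\langle\beta,\omega\rangle\,z_\ell(u).$$

So the eigenvalue on $\mathcal L_E$ is $\langle\beta,\omega\rangle\varepsilon(\beta)^n$, for each of the $|\widehat G(\mathbb F_q)|$ choices of $\beta$ in (3.4). If the extension underlying $\beta$ has no marking, then $\varepsilon(\beta)^n=0$. Summing the eigenvalues gives the formula. ∎

## 4. Counting

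In this section every tuple $n$ indexing a count over $\mathbb F_q$ is $\Phi$-invariant.

### 4.1. Points on Hurwitz spaces

The next step is the usual trace formula argument, as in [EVW1] and [LL1, §8.4].

**Proposition 4.1.** *Let $q$ be sufficiently large in terms of $|G|$, and let $\mathcal S\subseteq\mathcal C_G^*$ generate $G/Z(G)$. There is $\delta>0$ with the following property. If the support of $n$ generates $G$ and $(\gamma,h)$ represents $\omega\in BG[K_\infty]$, then*
$$\#\operatorname{Hur}_{n,\gamma}^{F_h}=\frac{\#\operatorname{Conf}_n(\mathbb F_q)}{|\widehat G(\mathbb F_q)|}\sum_{\beta\in\operatorname{Br}BG}\langle\beta,\omega\rangle\,\varepsilon(\beta)^n+O\bigl(q^{|n|-\delta\min_{c\in\mathcal S}n_c}\bigr).$$

*Proof.* The space of $r\ge1$ unordered points in $\mathbb C$ is homotopy equivalent to a complex with $2^{r-1}$ cells. So the Betti numbers of $\operatorname{Hur}_n$ are at most $(2|G|)^{|n|}$. To compute the $i$-th one, Theorem 2.2(1) lets us reduce every $n_c$ to at most $Ii+J+1$. Hence
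$$\dim H^i(\operatorname{Hur}_n)\le B^{i+1},$$
with $B$ depending only on $|G|$. In particular there are at most $B$ components. Assume $q\ge B^4$ and put $m=\min_{c\in\mathcal S}n_c$.

Let $Y$ be a component fixed by $F_h$. The finite étale surjection $Y\to\operatorname{Conf}_n$ induces a Frobenius equivariant injection on $\mathbb Q_l$-cohomology. By (H3) and Theorem 2.2(2), this is an isomorphism in degrees $i<(m-J)/I$. By Poincaré duality and Deligne's bound [De], each eigenvalue coming from $H^i$ contributes at most $q^{|n|-i/2}$ in absolute value to the trace formula. Therefore
$$\bigl|\#Y^{F_h}-\#\operatorname{Conf}_n(\mathbb F_q)\bigr|\le\sum_{i\ge\max(0,(m-J)/I)}B^{i+1}q^{|n|-i/2}\ll q^{|n|-m/(4I)}.$$

Take $\delta=1/(4I)$. If $m>J$, sum over $Y$ and apply Proposition 3.3. If $m\le J$, then the left side of the proposition and its main term are both $O(q^{|n|})$, by this estimate and (2.3). ∎

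### 4.2. Multi-height counting

We need the mass formula of Loughran–Santens [LS, Thm. 8.23], which has a direct proof in terms of local pairs. Put $\varepsilon_k(\beta,\{1\})=1$.

**Lemma 4.2.** *Let $P$ have degree $k$ and let $c$ be a conjugacy class fixed by $\Phi^k$. Then*
$$\sum_{\substack{\omega\in BG[K_P]\\ \text{of type }c}}\frac{\langle\beta,\omega\rangle}{|\operatorname{Aut}\omega|}=\varepsilon_k(\beta,c).$$

*Proof.* For each $g\in c$, the $h$ satisfying (2.1) form a coset of the centraliser $Z_G(g)$. So there are $|G|$ pairs of type $c$, each of mass $1/|G|$. If $c$ is regular, each has pairing $\varepsilon_k(\beta,c)$, by (B2) and (B3).

Otherwise $y\mapsto y\tilde gy^{-1}\tilde g^{-1}$ is a non-trivial character of $Z_G(g)$. Replacing $h$ by $yh$ multiplies the pairing by this character, so the sum vanishes. ∎

The Tamagawa measure $\tau$ on the adelic points of $BG$ is the product of the local measures giving $\omega$ mass $1/|\operatorname{Aut}\omega|$. Let $\mathcal A_{n,\Omega}$ be the set of adelic points $(\omega_P)_P$ with $\omega_\infty\in\Omega$ and multiplicities $n$ on $\mathbb A^1$. Its Brauer–Manin set $\mathcal A_{n,\Omega}^{\rm Br}$ is defined by $\prod_P\langle\beta,\omega_P\rangle=1$ for all $\beta\in\operatorname{Br}BG$.

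**Theorem 4.3.** *Let $q,\mathcal S,\delta$ be as in Proposition 4.1. If the support of $n$ generates $G$, then*
$$N(n,\Omega)=\frac{|Z(G)(\mathbb F_q)|\,|\operatorname{Br}BG|}{|\widehat G(\mathbb F_q)|}\,\tau\bigl(\mathcal A_{n,\Omega}^{\rm Br}\bigr)+O\bigl(q^{|n|-\delta\min_{c\in\mathcal S}n_c}\bigr).$$

*Proof.* Sorting by ramification types writes $\mathcal A_{n,\Omega}$ as a disjoint union of product sets, indexed by $\operatorname{Conf}_n(\mathbb F_q)$. Integrate $\prod_P\langle\beta,\omega_P\rangle$ over each of them using Lemma 4.2 and (3.5), and sum over $\beta$. Orthogonality of characters gives
$$|\operatorname{Br}BG|\;\tau\bigl(\mathcal A_{n,\Omega}^{\rm Br}\bigr)=\#\operatorname{Conf}_n(\mathbb F_q)\sum_\beta\varepsilon(\beta)^n\sum_{\omega\in\Omega}\frac{\langle\beta,\omega\rangle}{|\operatorname{Aut}\omega|}.$$
Now apply Lemma 2.1 and Proposition 4.1. ∎

### 4.3. Euler products

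Fix $\beta\in\operatorname{Br}BG$ and a subgroup scheme $L\supseteq G_f$. Expanding the product and using (3.5) gives
$$Q_{\beta,L}(X):=\prod_{P\in\mathbb A^1}\tau_P(\beta,L;X)=\sum_{n\text{ supported in }L}\#\operatorname{Conf}_n(\mathbb F_q)\,\varepsilon(\beta)^nX^{f(n)}. \tag{4.1}$$

**Lemma 4.4.** *Let $q>2|G|$. Then $Q_{\beta,L}$ is meromorphic on a disc of radius greater than $q^{-a}$. Its poles there lie on $|X|=q^{-a}$ and have order at most $b$. The poles of order $b$ are the points $X_\alpha$ with $\beta\in\operatorname{Br}_{\mathcal C_f,\nu\alpha}$. At such a point*
$$\lim_{X\to X_\alpha}(1-X/X_\alpha)^b\,Q_{\beta,L}(X)=a^b\prod_{P\in\mathbb A^1}(1-q^{-\deg P})^b\,\tau_P(\beta,L;X_\alpha),$$
*and the product converges when ordered by degree.*

*Proof.* Choose $\rho>q^{-a}$ with $q\rho^{\nu+1}<1$, $q^{1/2}\rho^\nu<1$ and $|G|\rho^\nu<1/2$. For $|X|\le\rho$ and $\deg P=k$ we have
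$$\log\tau_P=\sum_{\substack{o\subseteq\mathcal C_f\\ |o|\text{ divides }k}}|o|\,\varepsilon_o(\beta)^{k/|o|}X^{\nu k}+O(\rho^{(\nu+1)k}).$$
There are $q^k/k+O(q^{k/2})$ closed points of degree $k$. With $y_o=\varepsilon_o(\beta)(qX^\nu)^{|o|}$, it follows that
$$\sum_{\deg P\le T}\log\tau_P=\sum_{o\subseteq\mathcal C_f}\ \sum_{j\le T/|o|}\frac{y_o^j}{j}+\Delta_T(X), \tag{4.2}$$
where $\Delta_T$ converges uniformly on $|X|<\rho$ to a holomorphic function $\Delta$. Hence
$$Q_{\beta,L}(X)=\exp(\Delta(X))\prod_{o\subseteq\mathcal C_f}(1-y_o)^{-1}.$$

Each $\varepsilon_o(\beta)$ is zero or a root of unity. So each of the $b$ factors has only simple poles, all at points of the form $X_\alpha$. The pole at $X_\alpha$ has order $b$ exactly when $\varepsilon_o(\beta)=e(\nu\alpha)^{|o|}$ for every $o\subseteq\mathcal C_f$. This is the condition $\beta\in\operatorname{Br}_{\mathcal C_f,\nu\alpha}$.

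In that case $y_o=(X/X_\alpha)^{\nu|o|}$, so the limit in the statement equals
$$a^b\exp(\Delta(X_\alpha))\prod_{o\subseteq\mathcal C_f}|o|^{-1}.$$

To identify this with the product, evaluate (4.2) at $X_\alpha$, where all $y_o=1$. Then add $b$ times Mertens's formula for $\mathbb A^1$,
$$\sum_{\deg P\le T}\log(1-q^{-\deg P})=-\sum_{j\le T}\frac1j+o(1),$$
which follows from $\sum_{\deg P\mid j}\deg P=q^j$. As $T\to\infty$, the result tends to $\Delta(X_\alpha)-\sum_{o\subseteq\mathcal C_f}\log|o|$, as required. ∎

### 4.4. The main theorem

*Proof of Theorem 1.2.* If the support of $n$ does not generate $G$, then $N(n,\Omega)=0$ by (H3). Following [Wr] and [Sa], we detect this by Möbius inversion. Put $m(n)=\min_{c\in\mathcal C_f}n_c$. For every $n$ and every $\omega\in\Omega$ we claim that
$$N(n,\{\omega\})=\frac{|Z(G)(\mathbb F_q)|}{|\widehat G(\mathbb F_q)|}\sum_{\substack{L\supseteq G_f\\ n\text{ supported in }L}}\mu(L)\sum_\beta\frac{\langle\beta,\omega\rangle}{|\operatorname{Aut}\omega|}\,\varepsilon(\beta)^n\,\#\operatorname{Conf}_n(\mathbb F_q)+O\bigl(q^{|n|-\delta m(n)}\bigr). \tag{4.3}$$

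If $m(n)>0$, the support generates a $\sigma$-stable subgroup containing $G_f$. The sum of the $\mu(L)$ is then $1$ if this subgroup is $G$, and $0$ otherwise. So (4.3) follows from Lemma 2.1 and Proposition 4.1 with $\mathcal S=\mathcal C_f$. If $m(n)=0$, the same results and (2.3) show that both sides are $O(q^{|n|})$.

The sum of $q^{|n|-\delta m(n)}$ over $f(n)=d$ is at most the coefficient of $X^d$ in
$$\sum_{o_0\subseteq\mathcal C_f}\ \frac1{1-q^{-\delta}(qX^\nu)^{|o_0|}}\prod_{o\ne o_0}\frac1{1-(qX^{f(o)})^{|o|}}.$$
This rational function has no poles in $|X|<q^{-a}$, and its poles on $|X|=q^{-a}$ have order at most $b-1$. The coefficient is therefore $O(d^{b-2}q^{ad})$.

Now sum (4.3) over all $\omega\in\Omega$ and $n$ with $f_\infty(\omega)+f(n)=d$. By (4.1), up to an error $O(d^{b-2}q^{ad})$, the number $N_f(d,\Omega)$ is the coefficient of $X^d$ in
$$\frac{|Z(G)(\mathbb F_q)|}{|\widehat G(\mathbb F_q)|}\sum_L\mu(L)\sum_\beta\tau_\infty(\beta;X)\,Q_{\beta,L}(X).$$

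Subtract the principal parts at the poles given by Lemma 4.4. A term $(1-X/X_\alpha)^{-b}$ has coefficient
$$\binom{d+b-1}{b-1}\,e(d\alpha)\,q^{ad}.$$
The terms of lower order and the holomorphic remainder contribute $O(d^{b-2}q^{ad})$. This gives the asymptotic formula with the stated $c(d)$.

Finally, $\operatorname{Spec}\mathbb F_q\to BG$ is finite étale of degree $|G|$, and $\operatorname{Br}\mathbb F_q=0$. By restriction and corestriction, $|G|$ kills $\operatorname{Br}BG$, and hence all residues. If $\beta\in\operatorname{Br}_{\mathcal C_f,\nu\alpha}$, then $|o|\,|G|\,\nu\alpha=0$ for every $o\subseteq\mathcal C_f$. Thus $\kappa|G|\nu\alpha=0$. ∎

Take $\Omega=BG[K_\infty]$, and let $f_\infty$ be the value of $f$ on the ramification type, with value $0$ in the unramified case. By Lemma 4.2, $\tau_\infty(\beta;X)$ is then given by the same formula as $\tau_P(\beta,G;X)$ at a point of degree $1$. Hence
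$$\hat\tau_{G,\alpha}(\beta)=(1-q^{-1})^{-b}\prod_{P\in\mathbb P^1}(1-q^{-\deg P})^b\,\tau_P(\beta,G;X_\alpha),$$
which is the form of the Euler product in [Sa, Thm. 1.2].

*Proof of Theorem 1.1.* Make the choices just described, with $G$ constant and $f=1$. Only $L=G$ occurs, and $\widehat G(\mathbb F_q)=\operatorname{Hom}(G,\mathbb F_q^\times)$. Averaging over $m$ consecutive values of $d$ removes every $\alpha\neq0$. The set $\operatorname{Br}_{\mathcal C_G^*,0}$ of classes with all residues zero is $\operatorname{Br}_{\rm un}BG$. For each such class all $\varepsilon_k(\beta,c)$ equal $1$, so $\hat\tau_{G,0}(\beta)=\tau(G)$. ∎
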